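\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ind}{\operatorname{in}}
\newcommand{\pc}[2]{#1\langle #2\rangle}

\title[Comparing display sets]{Comparing display sets across networks of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The display set of a phylogenetic network is the collection of phylogenetic trees that the network embeds. Deciding whether the display set of one network is contained in, or equal to, that of another is $\Pi_2^P$-complete. We show that containment is decidable in polynomial time whenever the containing network has bounded treewidth. The other network can be arbitrary. Behind this result is a structure theorem: a network whose trees all fit into a network of small treewidth has a decomposition whose cuts are crossed only a few times by each embedded tree, even if its own treewidth is large. For two networks of treewidth at most $w$, we show that equality of the display sets can be decided in time $2^{2^{O(w\log w)}}$ times a fixed polynomial. Under standard assumptions, the degree of the polynomial in the first algorithm must depend on $w$, and a double-exponential dependence on $w$ is unavoidable in both. In contrast, deciding if two display sets intersect is NP-complete even for two networks of bounded treewidth. Along the way, we find that the display set of a reticulation-visible network determines its treewidth up to a constant factor.
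\end{abstract}

\maketitle

\section{Introduction}
A phylogenetic network records the history of a set of species whose lineages merge as well as split. A single gene is usually taken to follow a tree inside the network. The set $T(\cN)$ of trees that a network $\cN$ embeds, called its {\it display set}, therefore describes the gene trees that $\cN$ can explain. Different networks can have the same display set~\cite{huber15}, and a display set can be exponentially larger than its network. It is thus a basic task to decide from two networks whether they explain the same trees, or whether one explains every tree that the other does.

Gunawan et al.~\cite{gunawan17} raised the first of these questions for reticulation-visible networks. D\"ocker, Linz, and Semple~\cite{doecker19} studied both in general, under the names {\sc Display-Set-Equivalence} and {\sc Display-Set-Containment}, and proved that they are $\Pi_2^P$-complete. They also proved that {\sc Common-Tree-Containment}, which asks if two display sets intersect, is NP-complete for two temporal normal networks. Positive results have relied on classes of networks that are nearly determined by their trees. Regular networks can be reconstructed from their display sets~\cite{willson11}, level-$1$ networks without short cycles are determined by theirs~\cite{gambette12}, and equivalence can be tested in quadratic time if one network is normal and the other is tree-child~\cite{doecker21}.

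More is known for {\sc Tree-Containment}, the special case in which one of the two networks is a tree. This problem is NP-complete~\cite{kanj08}, but van Iersel, Jones, and Weller~\cite{iersel22} showed that it is fixed-parameter tractable in the treewidth of the network. Treewidth is a generous measure of tree-likeness. For example, a level-$\ell$ network has treewidth at most $\ell+1$, while networks of treewidth two can have any level. Their algorithm uses the fact that gluing a network to a displayed tree along the leaves at most doubles its treewidth, up to an additive constant~\cite{janssen19}. Nothing of this kind is true for two networks. All networks on two leaves display the same tree, and their treewidth is unbounded. Moreover, the hardness proof for $T(\cN)\subseteq T(\cM)$ in~\cite[Section 4.2]{doecker19} uses a network $\cN$ of treewidth two.

Our main result is that it suffices to bound the treewidth of the other network. For every fixed $w$, one can decide in polynomial time whether $T(\cN)\subseteq T(\cM)$ when $\cM$ has treewidth at most $w$ and $\cN$ is {\it any} phylogenetic network (Theorem~\ref{t:containment}). Second, {\sc Display-Set-Equivalence} is fixed-parameter tractable in the larger of the two treewidths (Theorem~\ref{t:equivalence}). To our knowledge, neither problem was previously known to be solvable in polynomial time for two networks of bounded treewidth. Third, we show that there is little room for improvement. Neither problem is likely to be fixed-parameter tractable in the treewidth of $\cM$ alone (Theorem~\ref{t:w1}), and the double-exponential dependence of our algorithms on $w$ is necessary (Theorem~\ref{t:eth}). Lastly, {\sc Common-Tree-Containment} remains NP-complete for two networks of bounded treewidth (Theorem~\ref{t:common}).

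The reason for the main result is that a network cannot keep apart two lineages that are able to meet. If many lineages from a set $Y$ of leaves can meet lineages from outside $Y$, then some displayed tree realizes many of these meetings at once, and no network with a small cut around $Y$ displays that tree. So containment forces $\cN$ to decompose in the same way as $\cM$. The resulting cuts of $\cN$ can have many edges, but each embedded tree uses only a few of them (Theorem~\ref{t:structure}).

Several of our tools are adapted from other areas. The min-cut problem in Section~\ref{sec:structure} is an edge version of trek separation~\cite{sullivant10}, and cuts that every solution crosses only a few times are familiar from directed treewidth~\cite{johnson01}. The signatures in Section~\ref{sec:signatures} follow the method of test sets~\cite{fellows89} and use the subtree and chain reductions of~\cite{allen01}. The outer loop of the equivalence algorithm is modeled on identity tests for branching programs that read their variables in different orders~\cite{fortune78,gurjar17}.

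We proceed as follows. Section~\ref{sec:prelim} fixes notation and states the problems. Section~\ref{sec:DSC} proves the structure theorem and the main result, Section~\ref{sec:DSE} treats {\sc Display-Set-Equivalence}, and Section~\ref{sec:hard} contains the lower bounds. Section~\ref{sec:conclu} gives three corollaries and some open problems.

\section{Preliminaries}\label{sec:prelim}
In what follows, $X$ is a finite set with at least two elements. For a directed graph $G$ and a set $A$, we write $|G|$ for the number of vertices of $G$ and $\delta_G(A)$ for the set of edges of $G$ with exactly one end in $A$. If $(u,v)$ is an edge, then $u$ is a {\it parent} of $v$ and $v$ is a {\it child} of $u$.

\noindent{\bf Phylogenetic networks and trees.} A {\it phylogenetic network on $X$}, or simply a {\it network}, is an acyclic directed graph without parallel edges that has
\begin{enumerate}[(i)]
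\item one {\it root}, of in-degree zero and out-degree two,
\item the elements of $X$ as {\it leaves}, of in-degree one and out-degree zero, and
\item otherwise only {\it tree vertices}, of in-degree one and out-degree two, and {\it reticulations}, of in-degree two and out-degree one.
\end{enumerate}
A {\it phylogenetic tree} is a network without reticulations, or a single labeled vertex. It is a {\it caterpillar} if its non-leaf vertices form a directed path. A network is {\it reticulation-visible} if each reticulation lies on all directed paths from the root to some leaf.

\noindent{\bf Displaying.} A {\it subdivided $Y$-tree} is a rooted tree with leaf set $Y$ whose edges are directed away from the root and whose out-degrees are at most two. Its {\it reduction} is the phylogenetic tree obtained by contracting each edge whose tail has out-degree one. An acyclic directed graph {\it displays} a phylogenetic tree $\cT$ if one of its subgraphs is a subdivided tree with reduction $\cT$.

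An {\it embedding} in a network $\cN$ on $X$ is a subgraph that is a subdivided $X$-tree rooted at the root of $\cN$. The {\it display set} $T(\cN)$ consists of the phylogenetic trees on $X$ that $\cN$ displays. These are the reductions of its embeddings. For brevity, we write $G\in T(\cN)$ whenever $G$ is a subdivided $X$-tree whose reduction is in $T(\cN)$. Acyclicity gives the following.

\begin{observation}\label{o:embedding}
Let $E$ be a subgraph of a network $\cN$ on $X$ in which all in-degrees are at most one and every vertex outside $X$ has a child. Then $E$ is contained in an embedding. It is itself an embedding precisely if it contains $X$ and each of its vertices, other than the root of $\cN$, has a parent in $E$.
\end{observation}

\noindent{\bf Problem statements.} The input to each of the following problems consists of two networks $\cN$ and $\cM$ on $X$.

\smallskip
\noindent{\sc Display-Set-Containment}\\
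{\bf Question.} Is $T(\cN)\subseteq T(\cM)$?

\smallskip
\noindent{\sc Display-Set-Equivalence}\\
{\bf Question.} Is $T(\cN)=T(\cM)$?

\smallskip
\noindent{\sc Common-Tree-Containment}\\
{\bf Question.} Is $T(\cN)\cap T(\cM)\neq\emptyset$?

\smallskip
\noindent{\bf Treewidth and hierarchies.} The {\it treewidth} of a directed graph is that of its underlying undirected graph. We use the next result as a subroutine.

\begin{theorem}[\cite{iersel22}]\label{t:TC}
Whether a network $\cM$ of treewidth $w$ displays a given phylogenetic tree can be decided in time $2^{O(w^2)}|\cM|^{O(1)}$.
\end{theorem}

\noindent The same bound holds for an acyclic graph with labeled leaves whose degrees do not exceed those of a network. Indeed, try each vertex as the root, delete the vertices that lie on no path from it to a labeled leaf, and then repeatedly suppress vertices of out-degree one and merge parallel edges. We call these last steps {\it tidying up}. They do not increase the treewidth.

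A {\it hierarchy} on a finite set $V$ is the collection of leaf sets below the vertices of a rooted binary tree with leaf set $V$. Thus it contains $V$ and all singletons, and each non-singleton member is the disjoint union of two members, its {\it parts}. The {\it width} of a hierarchy $\cA$ on the vertex set of a network $\cN$ is the maximum of $|\delta_\cN(A)|$ over all $A\in\cA$. The next lemma is standard.

\begin{lemma}\label{l:width}
For a network $\cN$ of treewidth $w$, a hierarchy of width at most $3w+3$ can be found in time $2^{O(w^3)}|\cN|^{O(1)}$. Conversely, a network with a hierarchy of width $k$ has treewidth less than $4k$.
\end{lemma}

\begin{proof}
Compute a rooted binary tree decomposition of width $w$~\cite{bodlaender96}, and assign each vertex to the highest bag that contains it. Working upwards, unite the sets obtained for the children of a bag and then add the vertices assigned to the bag one at a time. Each edge with exactly one end in the current set has an end in the current bag, and all degrees are at most three. For the converse, give each member with parts $A_1$ and $A_2$ the bag consisting of the ends of the edges in $\delta_\cN(A_1)\cup\delta_\cN(A_2)$.
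\end{proof}

\section{Tractability of {\sc Display-Set-Containment}}\label{sec:DSC}
In this section, we establish the main result. Subsection~\ref{sec:structure} shows how to decompose $\cN$, and Subsection~\ref{sec:signatures} shows how to summarize a part of a tree from the viewpoint of $\cM$. The two are combined in Subsection~\ref{sec:algorithm}.

\subsection{The display set controls how a network decomposes}\label{sec:structure}
Let $\cN$ be a network on $X$ with vertex set $V$, and let $Y\subseteq X$. We denote by $\lambda_\cN(Y)$ the largest number of edge-disjoint undirected paths between $Y$ and $X-Y$ in any one tree of $T(\cN)$. This number depends only on the display set. Leaf-to-leaf paths are edge-disjoint in a subdivided tree precisely if they are edge-disjoint in its reduction, and so we have the following.

\begin{observation}\label{o:cut}
If $B\subseteq V$ and $B\cap X=Y$, then $\lambda_\cN(Y)\leq|\delta_\cN(B)|$.
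\end{observation}

The converse fails for ordinary cuts, but it holds for a different kind of cut. For $A\subseteq V$, let $\ind(A)$ be the number of edges $(u,v)$ with $u\notin A$ and $v\in A$. A {\it $Y$-separation} is a pair $(A,B)$ of disjoint subsets of $V$ with $Y\subseteq A$ and $X-Y\subseteq B$. Its {\it order} is $\ind(A)+\ind(B)$. Note that $A\cup B$ need not be all of $V$, and that edges directed from $A\cup B$ to the remaining vertices are not counted. Let $\kappa(Y)$ be the smallest order of a $Y$-separation. Those of order $\kappa(Y)$ are called {\it minimum}.

To compute $\kappa(Y)$, form a flow network with two copies $v^\uparrow$ and $v^\downarrow$ of each $v\in V$. For each edge $(u,v)$ of $\cN$, add the edges $(v^\uparrow,u^\uparrow)$ and $(u^\downarrow,v^\downarrow)$ with capacity one. For each $v\in V$, add the edge $(v^\uparrow,v^\downarrow)$ with infinite capacity. The sources are the vertices $y^\uparrow$ with $y\in Y$, and the sinks are the vertices $z^\downarrow$ with $z\in X-Y$. A cut with source side $\Sigma$ corresponds to the pair
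\[A=\{v:v^\uparrow\in\Sigma\},\qquad B=\{v:v^\downarrow\notin\Sigma\}.\]
Its capacity is finite precisely if $A\cap B=\emptyset$, and it then equals $\ind(A)+\ind(B)$. Hence $\kappa(Y)$ is the value of a maximum flow.

\begin{lemma}\label{l:treks}
A tree in $T(\cN)$ with at least $\kappa(Y)/2$ edge-disjoint paths between $Y$ and $X-Y$ can be found in polynomial time. In particular, $\kappa(Y)\leq2\lambda_\cN(Y)$.
\end{lemma}

\begin{proof}
Set $\kappa=\kappa(Y)$. An integral maximum flow gives non-leaf vertices $u_1,\ldots,u_\kappa$ and, for each $i$, a directed path $P_i$ in $\cN$ from $u_i$ to a leaf in $Y$ and a directed path $Q_i$ from $u_i$ to a leaf in $X-Y$. The $P$-paths are pairwise edge-disjoint, and so are the $Q$-paths. However, a $P$-path may overlap many $Q$-paths.

Scan the vertices of $\cN$ so that children precede their parents. A path is {\it free} until it has been matched. If the current vertex $v$ lies on a free $P$-path and on a free $Q$-path, {\it match} one such pair at $v$. No match takes place at a leaf.

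We claim that, when a non-leaf vertex $v$ is scanned, the free paths containing $v$ use distinct edges out of $v$. In particular, there are at most two of them. If not, then a free $P$-path and a free $Q$-path share an edge $(v,v')$, and $v'$ is not a leaf. By induction, they were the only free paths containing $v'$ when $v'$ was scanned, and so they were matched there; a contradiction.

By the claim, at least one of $P_i$ and $Q_i$ has been matched once $u_i$ has been scanned. So there are at least $\kappa/2$ matched pairs. Shorten each matched path so that it starts at the vertex at which it was matched. Suppose that two shortened paths share a vertex $v$. Both were free when $v$ was scanned. If one is a $P$-path and the other is a $Q$-path, then they were matched to each other at $v$, and both start at $v$. If they are of the same kind, then no match took place at $v$, and so both use an edge into $v$. But $v$ is a leaf or, by the claim, has out-degree two. In either case it has at most one incoming edge, contradicting edge-disjointness.

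Thus the matched pairs form vertex-disjoint undirected paths between $Y$ and $X-Y$, and all in-degrees in their union are at most one. By Observation~\ref{o:embedding}, this union extends to an embedding.
\end{proof}

We next choose separations for different sets $Y$ consistently.

\begin{lemma}\label{l:nested}
For each $Y\subseteq X$, one can compute in polynomial time a set $A(Y)$ that is the first member of a minimum $Y$-separation, so that the following hold.
\begin{enumerate}[{\rm (i)}]
\item $A(X)=V$.
\item If $Y\subseteq Y'$, then $A(Y)\subseteq A(Y')$.
\item If $Y\cap Y'=\emptyset$, then $A(Y)\cap A(Y')=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the minimum cut whose source side is contained in that of every other minimum cut, and let $(A(Y),B)$ be the corresponding separation. If $Y=X$, then $\ind(A(X))=0$. Since every vertex has a directed path to a leaf, (i) follows.

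Let $Y\subseteq Y'$, and let $(A',B')$ be any minimum $Y'$-separation. Then $(A(Y)\cap A',B\cup B')$ is a $Y$-separation, and $(A(Y)\cup A',B\cap B')$ is a $Y'$-separation. As the function $\ind$ is submodular, their orders sum to at most $\kappa(Y)+\kappa(Y')$. So both are minimum, and the choice of $A(Y)$ gives $A(Y)\subseteq A'$. This proves (ii).

For (iii), let $(A(Y'),B')$ be a minimum $Y'$-separation. Then $(B',A(Y'))$ is a minimum $(X-Y')$-separation, and $Y\subseteq X-Y'$. By the previous paragraph, $A(Y)\subseteq B'$.
\end{proof}

The {\it load} of a set $A\subseteq V$ is the maximum of $|\delta_E(A)|$ over all embeddings $E$ in $\cN$. We can now state the structure theorem.

\begin{theorem}\label{t:structure}
Let $\cN$ be a network on $X$, let $\cY$ be a hierarchy on $X$, and let $k\geq1$. In polynomial time, one can find either
\begin{enumerate}[{\rm (i)}]
\item a set $Y\in\cY$ and a tree in $T(\cN)$ with more than $k$ edge-disjoint paths between $Y$ and $X-Y$, or
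\item a hierarchy $\cA$ on the vertex set of $\cN$ such that every $A\in\cA$ has load at most $24k$, and $A\cap X\in\cY$ unless $A$ is a singleton.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\kappa(Y)>2k$ for some $Y\in\cY$, then Lemma~\ref{l:treks} gives (i). So assume that $\kappa(Y)\leq2k$ for all $Y\in\cY$. In an embedding $E$, the out-degree of each non-leaf vertex is at least its in-degree. Consequently,
\begin{itemize}
\item[($*$)] if $D\subseteq V-X$, then $E$ has at most as many edges directed into $D$ as it has edges directed out of $D$.
\end{itemize}

\begin{sublemma}\label{s:load}
For each $Y\in\cY$, the set $A(Y)$ has load at most $4k$.
\end{sublemma}

\noindent Let $(A,B)$ be a minimum $Y$-separation with $A=A(Y)$, and let $D=V-(A\cup B)$. An embedding $E$ has at most $\ind(A)\leq2k$ edges directed into $A$. Each edge of $E$ directed out of $A$ ends in $B$ or in $D$. By ($*$), those that end in $D$ are no more numerous than the edges from $D$ to $A\cup B$. So $E$ has at most $\ind(A)+\ind(B)\leq2k$ edges directed out of $A$. This proves~(\ref{s:load}).

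We now build $\cA$. Let $Y\in\cY$ have parts $Y_1$ and $Y_2$. By Lemma~\ref{l:nested}, the sets $A(Y_1)$ and $A(Y_2)$ are disjoint subsets of $A(Y)$. Form their union $A_0$, and add the vertices of $D=A(Y)-A_0$ one at a time, with children before parents. If $Y$ is a singleton, do the same starting from $A_0=Y$. Since $A(X)=V$, the sets obtained in this way, together with all singletons, form a hierarchy on $V$. The sets obtained for $Y$ meet $X$ in $Y$.

It remains to bound the load of $A_0\cup D'$, where $D'$ is an initial segment of $D$. Let $E$ be an embedding. By (\ref{s:load}), the set $\Delta=\delta_E(A_0)\cup\delta_E(A(Y))$ has at most $12k$ edges. No edge is directed from $D'$ to $D-D'$, and so each edge of $E$ directed out of $D'$ is in $\Delta$. By ($*$), at most $12k$ edges of $E$ are directed into $D'$. Each edge in $\delta_E(A_0\cup D')$ is in $\Delta$ or is directed from $D-D'$ into $D'$. Hence the load is at most $24k$.
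\end{proof}

\subsection{Fragments of trees have short signatures}\label{sec:signatures}
A {\it piece} is a directed graph in which some edges, called {\it ports}, lack their head or their tail. The ports have distinct names and count towards the degrees. Two pieces have {\it the same ports} if the names and directions of their ports agree. For a graph or piece $G$ and a set $A$, let $\pc{G}{A}$ be the piece consisting of the vertices of $G$ in $A$ and all edges incident with them. An edge in $\delta_G(A)$ becomes a port that is named by that edge.

The {\it gluing} $F\oplus K$ of two pieces is obtained from their disjoint union by joining each pair of equally named ports into an edge. We only form it when such ports have opposite directions. Unmatched ports remain ports.

A {\it fragment on $Y$} is a piece whose in-degrees are at most one, whose out-degrees are at most two, and whose vertices of out-degree zero are the elements of $Y$. Let $\cM$ be a network on $X$. Two fragments $F$ and $F'$ on the same set and with the same ports are {\it $\cM$-equivalent}, written $F\equiv_\cM F'$, if
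\[F\oplus K\in T(\cM)\quad\Longleftrightarrow\quad F'\oplus K\in T(\cM)\]
for every fragment $K$. This relation depends only on $T(\cM)$. It is also preserved by gluing: if $F\equiv_\cM F'$ and $G$ is a fragment on a disjoint set, then $F\oplus G\equiv_\cM F'\oplus G$.

A fragment is {\it reduced} if the outgoing edge of each vertex of out-degree one is a port. An acyclic fragment can be made reduced by contracting edges, and this does not change the reduction of any tree into which it is glued.

\begin{lemma}\label{l:signature}
Let $\cM$ be a network on $X$ of treewidth at most $k$, let $B$ be a set of vertices with $|\delta_\cM(B)|\leq k$, and fix at most $k$ ports. Each fragment $F$ on $Y=B\cap X$ with these ports can be assigned a {\em signature} in time $2^{O(k^2)}(|\cM|+|F|)^{O(1)}$ so that there are at most $2^{2^{O(k\log k)}}$ signatures, and fragments with equal signatures are $\cM$-equivalent.
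\end{lemma}

\begin{proof}
Consider pairs $(K,H)$ of fragments on a common set $Z$ disjoint from $Y$, where the ports of $K$ match those of $F$, and the ports of $H$ match some of those of $\pc{\cM}{B}$. Let $\cM[H]$ be obtained from $\pc{\cM}{B}\oplus H$ by deleting the remaining ports. We say that $F$ {\it passes} $(K,H)$ if $F\oplus K$ is a subdivided tree, $\cM[H]$ is acyclic, and $\cM[H]$ displays the reduction of $F\oplus K$.

A {\it test} is such a pair in which $K$ and $H$ have at most $23k$ vertices each, and $Z$ is taken from a fixed set of $23k$ labels. The signature of $F$ is the set of tests that it passes. There are $2^{O(k\log k)}$ tests. For each of them, $\cM[H]$ has treewidth $O(k)$, and so Theorem~\ref{t:TC} gives the running time.

Now suppose that $F$ and $F'$ have the same signature and that $F\oplus K\in T(\cM)$. Let $E$ be an embedding of this tree in $\cM$, and let $H$ be the piece of $E$ induced by the vertices outside $B$. Then $F$ passes $(K,H)$. Since $\cM[H]$ is a subgraph of $\cM$, it suffices to prove that $F'$ passes $(K,H)$. We do this by shrinking the pair to a test. Make $K$ and $H$ reduced, and then apply the following rules for as long as possible.
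\begin{enumerate}
\item[(R1)] If two leaves $z,z'$ have a common parent in $K$ and also in $H$, delete them from both fragments and label their former parent by $z$.
\item[(R2)] If the parents of three leaves $z_3,z_2,z_1$ form a directed path, in this order, in $K$ and also in $H$, delete $z_2$ from both fragments and suppress its parent.
\end{enumerate}

\begin{sublemma}\label{s:safe}
These steps do not change which fragments pass the pair.
\end{sublemma}

\noindent None of the steps affects whether the gluing with $K$ is a subdivided tree, or whether $\cM[H]$ is acyclic. The statement is clear for the contractions and for (R1). For (R2), a fragment that passes before the step also passes after it, as we can delete $z_2$ from the displayed tree.

Conversely, suppose that a fragment $G$ passes after the step. Let $p_i$ and $q_i$ be the parents of $z_i$ in $K$ and $H$, respectively. A subtree of $\cM[H]$ that witnesses this contains the edges $(q_1,z_1)$ and $(q_3,z_3)$. Its root is not $q_1$, since $z_3$ cannot be reached from $q_1$. So it contains $(q_3,q_1)$, which is the only edge into $q_1$. In the reduction, the edges $(q_3,q_1)$ and $(p_3,p_1)$ therefore both belong to the edge that joins the parent of $z_3$ to its other child. Reinserting $z_2$ on these two edges gives the same tree. This proves~(\ref{s:safe}).

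\begin{sublemma}\label{s:small}
When neither rule applies, $K$ and $H$ have at most $10k+1$ leaves.
\end{sublemma}

\noindent Throughout the process, $F\oplus K$ and $\pc{E}{B}\oplus H$ have a common reduction $\cT$. Mark an edge of $\cT$ if, in either of these two trees, the corresponding path contains an edge formed by joining two ports. At most $2k$ edges are marked, and deleting them leaves at most $2k+1$ components. Let $C$ be a component that contains a leaf in $Z$. As $K$ and $H$ are reduced, $C$ is a subgraph of both.

Let $j$ be the number of marked edges whose tail is in $C$. Since (R1) does not apply, each non-leaf vertex of $\cT$ in $C$ has a directed path in $C$ to the tail of a marked edge. If $j=0$, then $C$ is a single leaf. Otherwise, the paths from the top of $C$ to the $j$ marked edges branch at $j-1$ vertices, and the parents of the leaves in $C$ form at most $2j-1$ directed paths between these branchings. Since (R2) does not apply, $C$ contains at most $4j-2$ leaves. Summing over all components gives at most $8k+(2k+1)$ leaves, which proves~(\ref{s:small}).

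It follows that each of $K$ and $H$ has at most $11k$ vertices of out-degree two, and at most $k$ of out-degree one. Up to renaming its leaves, the final pair is therefore a test. By (\ref{s:safe}), $F$ passes this test. Hence so does $F'$, and, again by (\ref{s:safe}), $F'$ passes the original pair. Thus $F'\oplus K\in T(\cM)$, and the lemma follows by symmetry.
\end{proof}

\subsection{{\sc Display-Set-Containment} is polynomial for bounded treewidth}\label{sec:algorithm}
Let $A$ be a set of vertices of a network $\cN$ on $X$. A {\it partial embedding of $A$} is a fragment on $A\cap X$ that is formed by some of the vertices, edges, and ports of $\pc{\cN}{A}$, and in which every vertex other than the root of $\cN$ has in-degree one. If $E$ is an embedding, then $\pc{E}{A}$ is a partial embedding of $A$. By Observation~\ref{o:embedding}, the partial embeddings of the whole vertex set are precisely the embeddings.

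Partial embeddings of disjoint sets $A_1$ and $A_2$ are {\it compatible} if they use the same edges between $A_1$ and $A_2$. Their gluing is then a partial embedding of $A_1\cup A_2$.

\begin{theorem}\label{t:containment}
Let $\cN$ and $\cM$ be networks on $X$, and let $w$ be the treewidth of $\cM$. Whether $T(\cN)\subseteq T(\cM)$ can be decided in time
\[2^{2^{O(w\log w)}}\,|\cN|^{O(w)}\,|\cM|^{O(1)}.\]
If the answer is no, a tree in $T(\cN)-T(\cM)$ is found within the same time.
\end{theorem}

\begin{proof}
Set $k=3w+3$. Compute a hierarchy $\cB$ of width at most $k$ for $\cM$ by Lemma~\ref{l:width}. The non-empty sets $B\cap X$ with $B\in\cB$ form a hierarchy $\cY$ on $X$. Apply Theorem~\ref{t:structure} to $\cN$, $\cY$, and $k$. In outcome (i), the tree that is found is not in $T(\cM)$ by Observation~\ref{o:cut}, and we are done. So assume that we obtain a hierarchy $\cA$ as in outcome (ii).

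Working upwards, we compute a set $R(A)$ of partial embeddings for each $A\in\cA$. If $A$ is a singleton, $R(A)$ consists of all partial embeddings of $A$. If $A$ has parts $A_1$ and $A_2$, we do the following.
\begin{enumerate}
\item Glue all compatible pairs from $R(A_1)$ and $R(A_2)$.
\item Discard the results that have more than $24k$ ports.
\item Among the results with the same ports and the same signature, keep only one.
\end{enumerate}
The signatures are those of Lemma~\ref{l:signature}, applied with $24k$ in place of $k$ to $\cM$ and a set $B\in\cB$ with $B\cap X=A\cap X$.

\begin{sublemma}\label{s:represent}
For each embedding $E$ in $\cN$ and each $A\in\cA$, some member of $R(A)$ is $\cM$-equivalent to $\pc{E}{A}$.
\end{sublemma}

\noindent This is clear for singletons. Otherwise, by induction, there are $P_i\in R(A_i)$ with $P_i\equiv_\cM\pc{E}{A_i}$ for $i\in\{1,2\}$. As $P_i$ has the same ports as $\pc{E}{A_i}$, the two are compatible, and
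\[P_1\oplus P_2\equiv_\cM\pc{E}{A_1}\oplus\pc{E}{A_2}=\pc{E}{A}.\]
Since $A$ has load at most $24k$, the fragment $P_1\oplus P_2$ survives Step (2). Step (3) keeps a fragment that is $\cM$-equivalent to it. This proves~(\ref{s:represent}).

Let $V$ be the vertex set of $\cN$. The members of $R(V)$ are embeddings in $\cN$. By (\ref{s:represent}), applied with the empty fragment in the role of $K$, we have $T(\cN)\subseteq T(\cM)$ if and only if each of them is in $T(\cM)$. This is checked by Theorem~\ref{t:TC}. Lastly, $\cA$ has $2|\cN|-1$ members, and each $R(A)$ contains at most $2^{2^{O(k\log k)}}$ fragments for each of the $|\cN|^{O(k)}$ possible sets of ports. The running time follows.
\end{proof}

\section{Tractability of {\sc Display-Set-Equivalence}}\label{sec:DSE}
For two networks of bounded treewidth, two applications of Theorem~\ref{t:containment} decide equivalence in polynomial time. In this section, we remove the dependence of the degree on the treewidth. To avoid the large cuts of Theorem~\ref{t:structure}, we process $\cN$ along a hierarchy of its own. The signatures for $\cM$ are then unavailable, but it turns out to be enough to compare two fragments at a time. Note that the set $Y$ in the next lemma is arbitrary.

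\begin{lemma}\label{l:compare}
Let $\cM$ be a network on $X$ of treewidth at most $k$, given with a hierarchy $\cB$ of width at most $k$. Let $F_1$ and $F_2$ be fragments on a set $Y\subseteq X$ that have the same ports, at most $k$ in number. Whether $F_1\equiv_\cM F_2$ can be decided in time $2^{2^{O(k\log k)}}(|\cM|+|F_1|+|F_2|)^{O(1)}$.
\end{lemma}

\begin{proof}
We search for a fragment $K$ such that exactly one of $F_1\oplus K$ and $F_2\oplus K$ is in $T(\cM)$. Call $K$ {\it useful} if it is reduced and at least one of them is in $T(\cM)$.

Let $K$ be useful, and fix an embedding $E$ in $\cM$ with the same reduction as some $F_i\oplus K$. The vertices of $K$ of out-degree zero or two correspond to distinct vertices of $E$. Map them to these vertices, and map the at most $k$ other vertices of $K$ to the root of $\cM$. For $B\in\cB$, let $K_B$ be the piece of $K$ induced by the vertices that are mapped into $B$. It is a fragment on $(B\cap X)-Y$, and it has at most $k+1$ vertices if $B$ is a singleton.

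Furthermore, $K_B$ has at most $4k$ ports. At most $k$ are ports of $K$, and at most $2k$ are incident in $K$ with a vertex of out-degree one. The others correspond to edge-disjoint paths in $E$ with exactly one end in $B$, and so there are at most $k$ of them.

Fix a set $\Lambda$ of $8k$ new names. For fragments $L$ and $L'$ on a subset of $X-Y$ whose ports are the same and are named from $\Lambda$, write $L\approx L'$ if $F_i\oplus L\equiv_\cM F_i\oplus L'$ for both $i\in\{1,2\}$. These gluings are disjoint unions, and $\approx$ is preserved by gluing.

\begin{sublemma}\label{s:key}
Let $B\in\cB$. Each fragment $L$ on $(B\cap X)-Y$ with at most $4k$ ports, named from $\Lambda$, can be assigned one of $2^{2^{O(k\log k)}}$ {\em keys} so that $L\approx L'$ whenever $L$ and $L'$ have the same ports and the same key.
\end{sublemma}

\noindent The key has one entry for each $i\in\{1,2\}$. Find a minimum edge cut between $Y\cap B$ and $Y-B$ in the underlying undirected graph of $F_i$. If it has more than $k$ edges, then, by Menger's Theorem and Observation~\ref{o:cut}, no tree that contains $F_i$ is in $T(\cM)$, and we let the entry be constant. Otherwise, let $U$ be the side of the cut that contains $Y\cap B$. Then $\pc{F_i}{U}\oplus L$ is a fragment on $B\cap X$ with at most $6k$ ports, and the entry is its signature from Lemma~\ref{l:signature}. Equal entries give $\pc{F_i}{U}\oplus L\equiv_\cM\pc{F_i}{U}\oplus L'$, and gluing on the rest of $F_i$ proves~(\ref{s:key}).

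We now compute a set $S(B)$ of fragments on $(B\cap X)-Y$ for each $B\in\cB$. Each has at most $4k$ ports, named from $\Lambda$. If $B$ is a singleton, take all such fragments with at most $k+1$ vertices. If $B$ has parts $B_1$ and $B_2$, form all gluings of a member of $S(B_1)$ with a member of $S(B_2)$. Discard those with more than $4k$ ports, and keep one for each combination of ports and key.

For every useful $K$ and every naming of the ports of $K_B$ from $\Lambda$, some $L\in S(B)$ satisfies $L\approx K_B$. This follows by induction as in (\ref{s:represent}), because $\Lambda$ has enough unused names for the at most $4k$ edges between $K_{B_1}$ and $K_{B_2}$.

Lastly, let $B$ be the vertex set of $\cM$, so that $K_B=K$. For each $L\in S(B)$, rename its ports in all ways that match the ports of $F_1$, and use Theorem~\ref{t:TC} to check if exactly one of $F_1\oplus L$ and $F_2\oplus L$ is in $T(\cM)$. If so, then $F_1\not\equiv_\cM F_2$.

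Conversely, suppose that a useful $K$ distinguishes $F_1$ from $F_2$, and choose $L\approx K$. Then $L$ distinguishes them too, once the original names are restored. Indeed, up to subdividing edges, the ports of $F_i$ can be joined to those of $K$ or $L$ by gluing on a fragment whose vertices all have in-degree and out-degree one. Each member of $S(B)$ has at most $(k+1)|\cM|$ vertices, and the running time follows from (\ref{s:key}) and Lemma~\ref{l:signature}.
\end{proof}

\begin{theorem}\label{t:equivalence}
For two networks $\cN$ and $\cM$ on $X$ of treewidth at most $w$, {\sc Display-Set-Equivalence} can be decided in time
\[2^{2^{O(w\log w)}}(|\cN|+|\cM|)^{O(1)}.\]
\end{theorem}

\begin{proof}
Set $k=3w+3$, and compute hierarchies $\cA$ for $\cN$ and $\cB$ for $\cM$ of width at most $k$. Compute sets $R(A)$ of partial embeddings in $\cN$ as in the proof of Theorem~\ref{t:containment}, with two changes. First, use the signatures that Lemma~\ref{l:signature} gives for $\cN$ itself and the set $A$. Second, whenever Step (3) discards a fragment $P$ in favor of a fragment $P'$, use Lemma~\ref{l:compare} to check that $P\equiv_\cM P'$.

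In each such check, $P\equiv_\cN P'$. Equivalence of fragments depends only on the display set. So, if a check fails, then $T(\cN)\neq T(\cM)$ and we stop. If all checks succeed, then (\ref{s:represent}) holds with the same proof, and we can decide whether $T(\cN)\subseteq T(\cM)$. Repeating the procedure with $\cN$ and $\cM$ interchanged decides equality. Each $A\in\cA$ has at most $2^k$ possible sets of ports, and so $|R(A)|\leq2^{2^{O(k\log k)}}$. This gives the running time.
\end{proof}

\section{Hardness for networks of bounded treewidth}\label{sec:hard}
In this section, we establish three lower bounds. All are obtained from disjoint-paths problems, as is the hardness result in~\cite[Section 4]{doecker19}. However, the reduction from containment to equivalence given there joins many copies of a network at their leaves and does not keep the treewidth small. We therefore use a different construction.

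\subsection{From disjoint paths to display sets}
Let $D$ be an acyclic directed graph with a set $U$ of at least two {\it sources}, of in-degree zero, and a set $Z$ of {\it sinks}, of out-degree zero. Let $r:U\rightarrow Z$ be a surjection. For each $u\in U$, let $Z_u$ be a set of sinks that contains $r(u)$ and every sink that can be reached from $u$. Let $W_u$ be a network on $Z_u$ that displays every phylogenetic tree on $Z_u$, or a single vertex if $|Z_u|=1$. Such networks exist for all leaf sets; see, for example,~\cite{bordewich18}.

Take a caterpillar with leaves $c_u$ for $u\in U$, and subdivide the edge into $c_u$ with a vertex $b_u$. We extend this graph in two ways.
\begin{enumerate}
\item To obtain $\cN^*$, add an edge from each $b_u$ to the root of $W_u$, and identify the leaves of $W_u$ with the corresponding elements of $Z$.
\item To obtain $\cN_D$, add $D$ and do the same, except that the leaf $r(u)$ of $W_u$ is identified with the source $u$.
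\end{enumerate}
To make these graphs into networks, replace the edges into and out of each vertex of $D$ or $Z$ by binary trees, where necessary, so that all paths through the former vertex share a vertex. This affects neither reachability nor the existence of vertex-disjoint paths. Then tidy up. The leaf set is $Z\cup\{c_u:u\in U\}$.

An embedding in either network defines a {\it placement} $\alpha:Z\rightarrow U$, where $\alpha(z)=u$ if $z$ is a descendant of $b_u$. The placement depends only on the displayed tree, since $c_{\alpha(z)}$ is the leaf of the caterpillar that has the lowest common ancestor with $z$. We say that $z$ is {\it at home} if $r(\alpha(z))=z$.

\begin{lemma}\label{l:board}
We have $T(\cN_D)\subseteq T(\cN^*)$. Every map $\alpha$ with $z\in Z_{\alpha(z)}$ for all $z\in Z$ is the placement of a tree in $T(\cN^*)$. Such a tree is in $T(\cN_D)$ if and only if $D$ has vertex-disjoint directed paths from $\alpha(z)$ to $z$, one for each sink $z$ that is at home.\end{lemma}

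\begin{proof}
The trees in $T(\cN^*)$ are precisely those obtained by choosing such a map $\alpha$ and attaching an arbitrary tree on $\alpha^{-1}(u)$ at each $b_u$. Every tree in $T(\cN_D)$ has this form, because only sinks in $Z_u$ can be reached from $b_u$.

In an embedding in $\cN_D$, the path from $b_u$ to a sink at home passes through $u$ and continues in $D$. These paths start at distinct vertices $b_u$, and so they are disjoint. Conversely, suppose that the paths exist. Embed the tree on $\alpha^{-1}(u)$ in $W_u$. This reaches each sink that is not at home directly, and the paths reach the others.
\end{proof}

\subsection{The degree of the polynomial must grow}
The next result shows that Theorem~\ref{t:containment} cannot be improved to a fixed-parameter algorithm, and that Theorem~\ref{t:equivalence} needs its hypothesis on both networks.

\begin{theorem}\label{t:w1}
Unless ${\rm FPT}={\rm W[1]}$, there is no computable function $f$ such that {\sc Display-Set-Containment} or {\sc Display-Set-Equivalence} can be decided in time $f(|\cM|)\,|\cN|^{O(1)}$.
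\end{theorem}

\begin{proof}
Deciding if an acyclic directed graph $D$ has vertex-disjoint paths from $u_i$ to $z_i$ for all $i\in\{1,\ldots,k\}$ is W[1]-hard with parameter $k$. This follows from the edge-disjoint version~\cite{slivkins10} by passing to the line digraph. We may assume that $k\geq2$ and that the $u_i$ and $z_i$ are distinct sources and sinks. Set $r(u_i)=z_i$ and $Z_u=Z$ for all $u$. By Lemma~\ref{l:board}, $T(\cN_D)=T(\cN^*)$ if and only if the paths exist.

Now let $D_0$ have the same sources and sinks and $k-1$ further vertices, each of which is a child of every source and a parent of every sink. In $D_0$, any $k-1$ of the pairs can be joined by disjoint paths, but not all $k$. So $\cN_{D_0}$ displays every tree in $T(\cN^*)$ except the unique one in which all sinks are at home. Hence $T(\cN_D)\subseteq T(\cN_{D_0})$ if and only if the paths in $D$ do not exist. The networks $\cN^*$ and $\cN_{D_0}$ depend only on $k$, and the theorem follows.
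\end{proof}

\subsection{The dependence on treewidth must be double exponential}
We use a variant of the variable and clause gadgets in~\cite[Section 4.1]{doecker19}. Let $\Phi$ be a formula in conjunctive normal form in which no clause contains a variable twice, and suppose that each variable is declared to be {\it outer} or {\it inner}. The graph $D(\Phi)$ is defined as follows.
\begin{enumerate}
\item Each variable $y$ has a sink $z_y$ and two directed paths into $z_y$, one for each truth value. They start at two distinct sources if $y$ is outer and at a common source if $y$ is inner, and they are otherwise disjoint.
\item Each clause $C$ has a source $u_C$ and a sink $z_C$. For each literal of $C$, subdivide the path for the truth value that falsifies this literal with a new vertex $v$, and add the edges $(u_C,v)$ and $(v,z_C)$.
\end{enumerate}
The map $r$ sends each source to the sink of its variable or clause. The only paths to $z_y$ from a source of $y$ are those in (1), and the only paths from $u_C$ to $z_C$ are those in (2). This gives the next observation.

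\begin{observation}\label{o:formula}
The placements in which all sinks are at home correspond to the truth assignments of the outer variables. For such a placement $\alpha$, the graph $D(\Phi)$ has vertex-disjoint paths from $\alpha(z)$ to $z$ for all sinks $z$ if and only if the assignment extends to one that satisfies $\Phi$.
\end{observation}

The Exponential Time Hypothesis (ETH) implies that {\sc 3-SAT} cannot be solved in time $2^{o(m)}$ on formulas with $m$ clauses~\cite{impagliazzo01}. Selecting a clause by its binary index, as we do next, is a known way to obtain double-exponential lower bounds~\cite{lampis17}.

\begin{theorem}\label{t:eth}
Unless {\rm ETH} fails, neither {\sc Display-Set-Containment} nor {\sc Display-Set-Equivalence} can be decided in time $2^{2^{o(w)}}(|\cN|+|\cM|)^{O(w)}$ for two networks of treewidth at most $w$.
\end{theorem}

\begin{proof}
Let $\varphi$ be an instance of {\sc 3-SAT}. By repeating clauses, we may assume that it has $m=2^b$ clauses, which we index by the binary strings of length $b$. List the $3m$ occurrences of literals so that those of each variable are consecutive, and call the positions in this list {\it columns}.

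We define a formula $\Phi$. Column $i$ has a variable $y_i$ and a string $s_i$ of $b$ further variables. The variable $y_i$ is outer if column $i$ holds the first occurrence of a variable of $\varphi$. All other variables are inner. The clauses of $\Phi$ say that
\begin{enumerate}[(i)]
\item $s_i=s_{i+1}$, bit by bit,
\item $y_i=y_{i+1}$ if columns $i$ and $i+1$ hold the same variable of $\varphi$, and
\item if $s_i$ is the index of the clause of $\varphi$ to which occurrence $i$ belongs, then the value $y_i$ falsifies this occurrence.
\end{enumerate}
Condition (iii) is a single clause with $b+1$ literals. Split it into clauses of size at most three in the usual way, using new inner variables in column $i$. An assignment of the outer variables extends to one that satisfies $\Phi$ precisely if it falsifies some clause of $\varphi$.

Let $D=D(\Phi)$, and let $Z_u$ be the set of sinks that can be reached from $u$. If $\varphi$ is satisfiable, then Observation~\ref{o:formula} and Lemma~\ref{l:board} give a tree in $T(\cN^*)-T(\cN_D)$. Suppose that $\varphi$ is unsatisfiable, and consider any placement. The sinks at home specify values for some of the outer variables. Choose values for the others arbitrarily. Observation~\ref{o:formula} then gives disjoint paths to all sinks, and these include the paths required by Lemma~\ref{l:board}. Hence
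\[\varphi\text{ is unsatisfiable}\iff T(\cN^*)\subseteq T(\cN_D)\iff T(\cN^*)=T(\cN_D).\]

Each column has $O(b)$ variables and clauses, each variable is in at most five clauses, and each clause involves at most three variables, taken from two consecutive columns. So each $Z_u$ has bounded size and lies within a bounded number of columns of $u$. Order the caterpillar by columns. Before tidying up, both networks then have $O(b)$ vertices per column, and each edge joins columns at bounded distance. Thus they have treewidth $O(\log m)$ and size $O(m\log m)$. An algorithm as in the statement would decide $\varphi$ in time $2^{m^{o(1)}}$.
\end{proof}

\subsection{{\sc Common-Tree-Containment} remains NP-complete}
Having one tree in common, unlike containment, does not force two networks to decompose in the same way.

\begin{theorem}\label{t:common}
There is a constant $w$ such that {\sc Common-Tree-Containment} is {\rm NP}-complete for two networks of treewidth at most $w$.
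\end{theorem}

\begin{proof}
A pair of embeddings with the same reduction is a certificate, and so the problem is in NP. Let $\varphi$ be an instance of {\sc 3-SAT} with variables $x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_m$, none of which contains a variable twice. Give each cell $(i,j)$ of an $m\times n$ grid two outer variables $y_{i,j}$ and $s_{i,j}$, and take clauses saying that
\begin{enumerate}[(i)]
\item $y_{i,j}=y_{i+1,j}$,
\item if $s_{i,j}$ is true, then $s_{i,j-1}$ is true or setting $x_j=y_{i,j}$ satisfies $C_i$, where $s_{i,0}$ is the constant false, and
\item $s_{i,n}$ is true.
\end{enumerate}
These clauses are satisfiable if and only if $\varphi$ is. Let $\Phi_2$ consist of the clauses in (i) with $i$ even, and let $\Phi_1$ consist of all the others. We regard both as formulas on all of the variables.

For $t\in\{1,2\}$, obtain $D_t$ from $D(\Phi_t)$ by adding an isolated edge $(u_C,z_C)$ for each clause $C$ of the other formula. Then $D_1$ and $D_2$ have the same sources and sinks. Let $\cN_t$ be obtained from the subdivided caterpillar and $D_t$ by adding the edges $(b_u,u)$, without using the networks $W_u$, and making the result into a network as before.

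If a tree is displayed by both networks, its placement $\alpha$ is such that each sink $z$ can be reached from $\alpha(z)$ in both $D_1$ and $D_2$. Every clause is an isolated edge in one of the two graphs, and so all sinks are at home. A placement of this kind determines the tree, and $\cN_t$ displays this tree precisely if $D_t$ has the corresponding disjoint paths. By Observation~\ref{o:formula}, $T(\cN_1)\cap T(\cN_2)\neq\emptyset$ if and only if some assignment satisfies both $\Phi_1$ and $\Phi_2$.

It remains to bound the treewidth. Assign each clause to the cell of one of its variables. Order the caterpillar by cells, row after row, traversing the rows alternately from left to right and from right to left. Let $G_t$ be the graph on the cells that consists of the path in this order and the vertical edges between rows $i$ and $i+1$ for all $i\equiv t\pmod 2$. These vertical edges are non-crossing chords of the path, and so $G_t$ is outerplanar and has treewidth at most two. Before tidying up, $\cN_t$ has a bounded number of vertices per cell, and each of its edges joins cells that are equal or adjacent in $G_t$. Hence $\cN_t$ has bounded treewidth.
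\end{proof}

\section{Conclusion}\label{sec:conclu}
We close with three consequences of the structure theorem and some open problems. The first two concern reticulation-visible networks, the class for which the comparison of display sets was originally posed~\cite{gunawan17}. It includes all tree-child and all normal networks.

\begin{corollary}\label{c:rv}
If $\cN$ is reticulation-visible, $\cM$ has treewidth $w$, and $T(\cN)\subseteq T(\cM)$, then $\cN$ has treewidth $O(w)$. In particular, the treewidths of two reticulation-visible networks with the same display set differ by at most a constant factor.
\end{corollary}

\begin{proof}
Color the two edges into each reticulation of $\cN$ red and blue. The union of the paths from the root to the leaves that avoid all blue edges is an embedding. It contains every reticulation, and hence every red edge. Similarly, a second embedding contains every blue edge. Any other edge starts a directed path whose internal vertices have in-degree one and whose last edge is colored or ends at a leaf. An embedding that contains the last edge contains the whole path. So these two embeddings cover $\cN$, and $|\delta_\cN(A)|$ is at most twice the load of $A$ for every set $A$.

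As $T(\cN)\subseteq T(\cM)$, the proof of Theorem~\ref{t:containment} produces a hierarchy $\cA$ whose members have load at most $24(3w+3)$. Its width is therefore $O(w)$, and Lemma~\ref{l:width} applies.
\end{proof}

\begin{corollary}
If $\cN$ is reticulation-visible and $\cM$ has treewidth $w$, then {\sc Display-Set-Containment} and {\sc Display-Set-Equivalence} can be decided in time $2^{2^{O(w\log w)}}(|\cN|+|\cM|)^{O(1)}$.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{t:containment}. If it does not stop with outcome (i) of Theorem~\ref{t:structure}, then $\cA$ has width $O(w)$ as above. Each member of $\cA$ then has only $2^{O(w)}$ possible sets of ports, which gives the bound for containment. In addition, $\cN$ has treewidth $O(w)$, and so Theorem~\ref{t:equivalence} applies.
\end{proof}

Recall that deciding whether $T(\cM)\subseteq T(\cN)$ is $\Pi_2^P$-complete even if $\cM$ has treewidth two~\cite{doecker19}. Equivalence is easier.

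\begin{corollary}
For each fixed $w$, {\sc Display-Set-Equivalence} is in {\rm co-NP} if at least one of the two networks has treewidth at most $w$.
\end{corollary}

\begin{proof}
Let $\cM$ have treewidth at most $w$. We first decide whether $T(\cN)\subseteq T(\cM)$ by Theorem~\ref{t:containment}. If so, let $k$, $\cY$, and $\cA$ be as in its proof. A certificate for a no-instance is then an embedding in $\cM$ of a tree $\cT\notin T(\cN)$. By Observation~\ref{o:cut} and Menger's Theorem, each $Y\in\cY$ is separated from $X-Y$ in $\cT$ by at most $k$ edges. We can therefore compute the sets $R(A)$ in polynomial time with $\cT$ in place of $\cM$. By (\ref{s:represent}), $\cT\in T(\cN)$ if and only if some member of the final set has reduction $\cT$.
\end{proof}

Three questions remain. We do not know whether the problem in the last corollary is co-NP-complete for some fixed $w$. It is also open whether {\sc Display-Set-Containment} is fixed-parameter tractable in the larger of the two treewidths. Lastly, our upper bounds have $w\log w$ in the second exponent while Theorem~\ref{t:eth} has $w$, and it would be interesting to close this gap.

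\end{document}
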